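\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\monk}{M\"onkemeyer}
\newcommand{\eps}{\varepsilon}
\newcommand{\newword}[1]{\textsl{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Undecidable continued fractions]{Undecidable continued fractions on simplexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multidimensional continued fraction algorithm is expected to come with a Lagrange theorem, that is, with a description of the algebraic points whose expansion is eventually periodic. We show that in general no effective description exists. For every real number field $k$ of degree $m\ge2$ and every $n\ge3m-1$, we construct an algorithm on the $n$-dimensional simplex for which the points over $k$ with eventually periodic expansion form a nonrecursive set. The algorithm has finitely many branches, all full and unimodular, and converges everywhere. In particular, periodicity is undecidable in dimension~$5$ over every real quadratic field. It is equally undecidable whether the algorithm will detect a linear relation among the coordinates of a given point. The proof rests on a simulation of counter machines by projective maps that expand in all directions. The same simulation yields a strongly separated projective Cantor set in the plane whose rational points form a nonrecursive set.
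\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 11J70; 03D35; 28A80}

\maketitle

\section{Introduction}

This paper deals with the periodicity problem for multidimensional continued fractions. Cut the $n$-dimensional simplex $\Delta$ into finitely many unimodular simplexes, and map each of them onto $\Delta$ by a projective transformation in $\GL_{n+1}\Zbb$. The resulting map $T$ is a \newword{simplex-splitting algorithm}, and the sequence of pieces visited by the orbit of a point is the \newword{expansion} of that point. Besides producing rational approximations, such an algorithm is traditionally asked to do two things~\cite{brentjes81}, \cite{schweiger00}, \cite{bertheetal23}. It should detect linear relations among the coordinates of a point, by sending the point to the boundary of $\Delta$. It should also admit a characterization of the points whose expansion is eventually periodic.

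In dimension $1$ both demands are met, and the irrational numbers with eventually periodic expansion are the quadratic ones~\cite{panti09}. In higher dimension the easy half of this statement survives: if the algorithm converges, then a point with eventually periodic expansion has its coordinates in a number field of degree at most $n+1$. The problem of telling which of these algebraic points are actually periodic goes back to Jacobi and Hermite. The Jacobi-Perron algorithm is believed to be aperiodic on some cubic vectors, and for $n\ge3$ it may overlook a linear relation~\cite{duboisetal04}. Karpenkov's $\sin^2$-algorithm is eventually periodic on all cubic vectors~\cite{karpenkov24}, \cite{karpenkov26}, but it needs the conjugate vectors as part of its input, and is not a map on the simplex. Even where the literal analogue of Lagrange's theorem is not expected to hold, one may hope for some criterion that recognizes the periodic points. We will prove that, for convergent simplex-splitting algorithms in general, there is none.

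A parallel question arises for Cantor sets. Fishman and Simmons asked whether every rational point in the attractor of a system of rational similarities of the line has an eventually periodic address, and proved that this is so when all contraction ratios have numerator $\pm1$~\cite[\S1]{fishmansimmons14}. Our construction is best introduced by looking at what happens when M\"obius maps are allowed. The contractions
$$
f_0(t)=\frac{t}{2},\qquad f_1(t)=\frac{4-t}{4+t}
$$
map $[0,1]$ onto the disjoint intervals $[0,1/2]$ and $[3/5,1]$, and thus generate a Cantor set. Let $t_a=4/(2^{a+2}+1)$. Then $f_1(t_{a+1})=2^{a+2}/(2^{a+2}+1)$, so that
\begin{equation}\label{eq:line}
t_a=f_0^af_1(t_{a+1})\qquad\text{for every $a\ge0$}.
\end{equation}
Therefore $t_0=4/5$ belongs to the Cantor set, and its only address is the aperiodic sequence $1\,01\,001\,0001\ldots$.

In this example an expanding map keeps a counter. That is not obviously possible, since an expanding map uses up the information it reads: once $2^{-a}$ has been doubled $a$ times, nothing is left of $a$. The point $t_a=2^{-a}/(1+2^{-a-2})$, however, holds $a$ twice, in its size and in its denominator. Doubling consumes the first copy only, and $f_1^{-1}$ makes two new copies out of the second. We will see that in the projective plane the denominator can hold the sum of two counters. This suffices to restore each counter after it has been read, and two counters suffice for universal computation.

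Simulations of machines by maps of low dimension have a long history. The planar piecewise-affine maps of Moore~\cite{moore90} and of Koiran, Cosnard and Garzon~\cite{koiranetal94} store data by contracting along some direction, and the maps of Conway~\cite{conway72} branch according to congruences. Neither device is available to us. For iterated function systems, Dube~\cite{dube93} and Jolivet and Kari~\cite{jolivetkari14} proved the undecidability of properties such as strong separation and emptiness of the interior. There the system is the input of the problem, while here the system is fixed and strongly separated, and the input is a point.

We obtain in this way a projective Cantor set in the plane for which membership of rational points is undecidable (Theorem~\ref{thm:cantor}). Its matrices are not unimodular, but become so when the contraction ratio is replaced by a unit of a real number field $k\ne\Qbb$. This leads to our main result, Theorem~\ref{thm:main}: in every dimension $n\ge3[k:\Qbb]-1$ there is a convergent simplex-splitting algorithm for which both periodicity and the detection of linear relations are undecidable on the points whose coordinates span $k$. Outside a set of arbitrarily small diameter, the algorithm agrees with an iterate of the \monk\ map, which is a form of Selmer's algorithm.

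The limits of these results should be stated. Our algorithms are built for the purpose, and the points we use have rationally dependent coordinates. We do not settle the periodicity problem for the Jacobi-Perron algorithm, nor the decidability of periodicity for points whose coordinates form a basis of a field of degree $n+1$. Likewise, \eqref{eq:line} answers the question of Fishman and Simmons for M\"obius maps, but not in its original form for similarities.

\section{Preliminaries}\label{sec:prelim}

General references are~\cite{lagarias93}, \cite{schweiger00} for continued fractions and~\cite{minsky67} for computability. We let $\Nbb=\{0,1,2,\ldots\}$. A \newword{real number field} is a subfield of $\Rbb$ of finite degree over $\Qbb$. In decision problems, its elements are given by their rational coordinates in a fixed basis.

Let $\Delta$ be the simplex of all column vectors in $\Rbb^{n+1}$ whose coordinates are nonnegative and add up to $1$. We identify every nonzero nonnegative vector with the point of $\Delta$ proportional to it. An invertible nonnegative matrix $A$ then maps $\Delta$ homeomorphically onto the simplex $A\Delta$ spanned by its columns. If $A\in\GL_{n+1}\Zbb$, this simplex is \newword{unimodular}. It lies in the interior of $\Delta$ iff $A$ is \newword{positive}, i.e., has no zero entry.

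\begin{definition}
A \newword{simplex-splitting algorithm} is given by nonnegative matrices $A_1,\ldots,A_p\in\GL_{n+1}\Zbb$ such that the simplexes $A_i\Delta$ cover $\Delta$ and have pairwise disjoint interiors. We set $Tx=A_i^{-1}x$, where $i=i(x)$ is the least index with $x\in A_i\Delta$. The \newword{expansion} of $x$ is the sequence $i(x),i(Tx),i(T^2x),\ldots$. The simplexes $A_{i_0}\cdots A_{i_{t-1}}\Delta$ are the \newword{cylinders} of level $t$. The algorithm is \newword{convergent} if, for every infinite sequence of indices, the intersection of the corresponding cylinders is a single point.
\end{definition}

For a convergent algorithm a point is determined by its expansion. Hence the expansion is eventually periodic iff the $T$-orbit is finite. Moreover, by K\"onig's lemma, the largest diameter of a cylinder of level $t$ tends to $0$. If $T^tx$ lies on the boundary $\partial\Delta$, then its vanishing coordinate gives a nontrivial integer relation among the coordinates of $x$.

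We will use the following three known facts.
\begin{itemize}
\item[(F1)] The \newword{\monk\ map}
$$
\Mcal(x_0,\ldots,x_n)=\bigl(\lvert x_0-x_1\rvert,x_2,\ldots,x_n,\min(x_0,x_1)\bigr)
$$
is a convergent simplex-splitting algorithm with two branches, for every $n\ge1$~\cite[\S2]{panti08}.
\item[(F2)] Every $n$-dimensional polytope in $\Delta$ with rational vertices can be subdivided into finitely many unimodular simplexes~\cite[Theorem~11.1.9]{coxetal11}.
\item[(F3)] An invertible nonnegative matrix does not increase the Hilbert metric on the interior of $\Delta$. A positive one maps $\Delta$ to a set of finite Hilbert diameter, and contracts the metric by a factor less than $1$~\cite{birkhoff57}.
\end{itemize}

These facts allow us to prescribe some branches of an algorithm and to fill in the others.

\begin{proposition}\label{prop:complete}
Let $S_1,\ldots,S_l\in\GL_{n+1}\Zbb$ be positive matrices such that the simplexes $S_i\Delta$ are pairwise disjoint. Let $z$ be an interior point of $\Delta$ that belongs to none of these simplexes and has rationally dependent coordinates. Let $U$ be an open subset of the interior of $\Delta$ containing $K=\{z\}\cup\bigcup_iS_i\Delta$. Then there exists a convergent simplex-splitting algorithm $T$ such that:
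\begin{itemize}
\item[(i)] $TS_ix=x$ for every $i$ and every interior point $x$ of $\Delta$;
\item[(ii)] $Tz\in\partial\Delta$;
\item[(iii)] $T$ agrees with an iterate of $\Mcal$ outside $U$.
\end{itemize}
\end{proposition}

\begin{proof}
By (F1) we can choose $t$ so large that every $\Mcal$-cylinder of level $t$ that meets $K$ is contained in $U$. Let $K'$ be the union of these cylinders, and call the remaining cylinders of level $t$ \newword{old}. Choose a rational hyperplane $H$ through $z$. Cut $\Delta$ along $H$ and along the hyperplanes spanned by the facets of the $S_i\Delta$ and of the cylinders of level $t$. By (F2), each of the resulting polytopes that is contained in $K'$, but in no $S_i\Delta$, can be subdivided into unimodular simplexes; call these \newword{new}.

The matrices of $T$ are the $S_i$, the products of \monk\ matrices that define the old cylinders, and one matrix for each new simplex. The corresponding simplexes cover $\Delta$ and have disjoint interiors. An interior point of $S_i\Delta$ belongs to no other simplex, which gives (i). Every simplex containing $z$ is new, and hence lies on one side of $H$. Thus $z$ is on its boundary, which gives (ii). A point outside $U$ belongs to old cylinders only, and the two branches of $\Mcal$ agree where both are defined; this gives (iii).

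Consider finally an infinite product of matrices of $T$. If all but finitely many factors come from old cylinders, then the cylinders of the product shrink to a point by (F1). Otherwise, since $K'\subset U$, infinitely many factors belong to a finite set of positive matrices, and the same conclusion follows from (F3).
\end{proof}

\section{Coding counters}\label{sec:counters}

We first put counter machines in a form suited to our maps. For $b\in\Nbb$, write $b^-=\max(b-1,0)$.

\begin{definition}
A \newword{swapping machine} consists of a set of states $\{0,\ldots,N-1\}$, a halting state $h$ among them, and a table that assigns to each pair $(s,\eps)$, with $s\ne h$ and $\eps\in\{0,1\}$, a state $s'$ and a number $\alpha\in\{0,1,2\}$. A \newword{configuration} is a triple $C=(s,a,b)$, where $s$ is a state and $a,b\in\Nbb$. Its \newword{flag} is $\eps=1$ if $b=0$, and $\eps=0$ otherwise. If $s\ne h$ and the table assigns $(s',\alpha)$ to $(s,\eps)$, then the \newword{successor} of $C$ is
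$$
C'=(s',\,b^-,\,a+\alpha).
$$
The \newword{run} from $C$ is the sequence $C,C',C'',\ldots$, which ends if the state $h$ is reached.
\end{definition}

\begin{lemma}\label{lem:machine}
There exists a swapping machine with two states $s_0,s_1$ such that the following statements hold.
\begin{itemize}
\item[(i)] The set of all $a$ for which the run from $(s_0,a,0)$ is finite is not recursive. Each of these finite runs ends with $(h,0,0)$.
\item[(ii)] The run from $(s_1,a,0)$ is always infinite. The set of all $a$ for which it is eventually periodic is not recursive.
\end{itemize}
\end{lemma}

\begin{proof}
A Minsky machine has finitely many states and two counters $c_1,c_2\in\Nbb$. At each step it changes its state, and changes each counter by at most $1$, according to the current state and to which counters are zero. There is such a machine for which the set $W$ of all $a$ such that the computation starting with $(c_1,c_2)=(a,0)$ halts is not recursive~\cite[\S14.1]{minsky67}. We may assume that it empties both counters before halting.

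We represent the Minsky state $\sigma$ with counters $c_1,c_2$ by any configuration $((\sigma,e),a,b)$ with $e\in\{0,1,2\}$, $a+e=c_1$, and $b=c_2$. One Minsky step, leading to $\sigma',c_1',c_2'$, is simulated in two steps. The first uses $\alpha=e$. It produces the counters $(c_2^-,c_1)$, and records in the state both $\sigma$ and whether $c_2=0$. The flag at the second step tells whether $c_1=0$. The state and the flag now determine $\sigma'$ and the numbers $e_j=c_j'-c_j^-\in\{0,1,2\}$, for $j=1,2$. The second step uses $\alpha=e_2$ and passes to $((\sigma',e_1),c_1^-,c_2')$, as required. We merge all the states $(\sigma,e)$ with $\sigma$ halting into the single state $h$, and let $s_0=(\sigma_0,0)$, where $\sigma_0$ is the initial Minsky state. This proves (i).

Now add a disjoint copy of this machine, and let $s_1$ and $h_1$ be the copies of $s_0$ and $h$. Let the table assign $(h_1,0)$ to both pairs $(h_1,\eps)$, so that $(h_1,0,0)$ is its own successor. The run from $(s_1,a,0)$ is infinite, and it visits $h_1$ iff $a\in W$. Let $W_1$ be the set of all $a$ for which it is eventually periodic; then $W\subseteq W_1$. If $W_1$ were recursive, so would be $W$. Indeed, for $a\in W_1$ we could follow the run until a configuration repeats, and check whether $h_1$ has been visited.
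\end{proof}

We fix this machine for the rest of the paper. Let $q$ be an indeterminate. We identify a point $(X_1,\ldots,X_{r-1})\in\Rbb^{r-1}$ with the positive multiples of the column vector $(1,X_1,\ldots,X_{r-1})^{tr}$.

\begin{definition}
A finite family $\Fcal$ of $r\times r$ matrices over $\Zbb[q]$ is \newword{collapsing} if:
\begin{itemize}
\item[(a)] the determinant of every $F\in\Fcal$ is a power of $q$, up to sign;
\item[(b)] at $q=0$ every $F\in\Fcal$ equals $\xi_F\,(1\;0\;\cdots\;0)$, where the $\xi_F$ are pairwise distinct column vectors with first coordinate $1$.
\end{itemize}
\end{definition}

For $\eps\in\{0,1\}$, $\alpha\in\{0,1,2\}$, and a state $s$, set
$$
L=\begin{pmatrix}1&0&0\\0&q&0\\0&0&q\end{pmatrix},
\qquad
H_s=\begin{pmatrix}1&0&0\\2s&1&0\\0&0&1\end{pmatrix},
$$
$$
E(\eps,\alpha)=\begin{pmatrix}
1&0&q^{4-\eps-\alpha}-q^3\\
1&0&-q^3\\
\eps(1-q)&q&-\eps(1-q)q^3
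\end{pmatrix}.
$$
For $s\ne h$, and with $(s',\alpha)$ the pair that the table assigns to $(s,\eps)$, define
$$
L_s=H_sLH_s^{-1},\qquad E_{s,\eps}=H_sE(\eps,\alpha)H_{s'}^{-1}.
$$
Let $\Fcal_0$ be the family of these $3(N-1)$ matrices. We code the configuration $C=(s,a,b)$ by the vector
$$
p(C)=H_s\,x(a,b),\qquad\text{where}\quad
x(a,b)=\begin{pmatrix}1+q^{a+b+3}\\q^a\\q^{a+b}\end{pmatrix}.
$$
Finally, let $Q_s$ be the square $[2s,2s+1]\times[0,1]$. These squares are pairwise disjoint.

\begin{proposition}\label{prop:code}
The following statements hold.
\begin{itemize}
\item[(i)] The family $\Fcal_0$ is collapsing, and every $\xi_F$ lies in $\bigcup_{s\ne h}Q_s$.
\item[(ii)] If $C=(s,a,b)$ has flag $\eps$ and successor $C'$, then
\begin{equation}\label{eq:step}
p(C)=L_s^a\,E_{s,\eps}\,p(C').
\end{equation}
\item[(iii)] For every real value $0<q<1$, the point $p(s,a,b)$ lies in $Q_s$, and distinct configurations give distinct points.
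\end{itemize}
\end{proposition}

\begin{proof}
The vector $u=E(\eps,\alpha)x$ is given by
\begin{equation}\label{eq:rows}
u_1=x_0-q^3x_2,\qquad
u_0=u_1+q^{4-\eps-\alpha}x_2,\qquad
u_2=\eps(1-q)u_1+qx_1.
\end{equation}

(i) We have $\det L=q^2$ and, by~\eqref{eq:rows}, $\det E(\eps,\alpha)=q^{5-\eps-\alpha}$. Since $4-\eps-\alpha\ge1$, at $q=0$ the matrices $L$ and $E(\eps,\alpha)$ become $(1,0,0)^{tr}(1\;0\;0)$ and $(1,1,\eps)^{tr}(1\;0\;0)$. The first row of every $H_s^{-1}$ is $(1\;0\;0)$. Hence the point $\xi_F$ is $(2s,0)$ for $F=L_s$, and $(2s+1,\eps)$ for $F=E_{s,\eps}$. These are three distinct corners of $Q_s$.

(ii) Write $C'=(s',a',b')$, so that $a'=b-1+\eps$ and $b'=a+\alpha$. Apply~\eqref{eq:rows} to $x=x(a',b')$. We get $u_1=1$, and then
$$
u_0=1+q^{4-\eps-\alpha+a'+b'}=1+q^{a+b+3},\qquad
u_2=\eps(1-q)+q^{b+\eps}.
$$
If $\eps=0$, then $u_2=q^b$. If $\eps=1$, then $b=0$ and again $u_2=1=q^b$. Therefore $L^au=x(a,b)$, and multiplication by $H_s$ yields~\eqref{eq:step}.

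(iii) The point $p(s,a,b)$ is $(2s+X,\,q^bX)$, where $1/X=q^{-a}+q^{b+3}>1$. It thus lies in $Q_s$, and it determines $s$, $b$, and $a$, in this order.
\end{proof}

\begin{remark}\label{rem:one}
With a single counter, $2\times2$ matrices suffice. The matrices
$$
L=\begin{pmatrix}1&0\\0&q\end{pmatrix},\qquad
E=\begin{pmatrix}1&q-q^2\\1&-q^2\end{pmatrix}
$$
form a collapsing family, and the vectors $x(a)=(1+q^{a+2},q^a)^{tr}$ satisfy $x(a)=L^aE\,x(a+1)$. For $0<q<1$ these vectors give distinct points of $[0,1]$. Taking $q=1/2$ we recover~\eqref{eq:line}.
\end{remark}

\section{Rational points in Cantor sets}\label{sec:cantor}

Let $f_1,\ldots,f_l$ be injective contractions of a closed square $B\subset\Rbb^2$ into itself, whose images are pairwise disjoint. Their \newword{attractor} is the Cantor set
$$
\Lambda=\bigcap_{t\ge1}\;\bigcup_{i_0,\ldots,i_{t-1}}f_{i_0}\cdots f_{i_{t-1}}B.
$$
Each point of $\Lambda$ has exactly one \newword{address} $i_0i_1\ldots$, and is determined by it. The inverses of the $f_i$ define an expanding map of $\Lambda$, which acts on addresses as the shift. An address is eventually periodic iff the corresponding orbit is finite.

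\begin{theorem}\label{thm:cantor}
There exist a square $B$ and projective maps $f_1,\ldots,f_l$ with rational coefficients, satisfying the above conditions, such that:
\begin{itemize}
\item[(i)] the set $\Lambda\cap\Qbb^2$ is not recursive;
\item[(ii)] no procedure decides, given a rational point of $\Lambda$, whether its address is eventually periodic.
\end{itemize}
\end{theorem}

\begin{proof}
The square $B=[-1,2N]^2$ contains every $Q_s$ in its interior. For $F\in\Fcal_0$, let $f_F$ be the projective map defined by $F$. As $q\to0$, its denominator tends to $1$ uniformly on $B$, and $f_F$ tends to the constant map $\xi_F$ in the $C^1$ norm on $B$. By Proposition~\ref{prop:code}(i) we can fix a rational $0<q<1$ so small that the $f_F$ are contractions of $B$ into itself, with images disjoint from each other and from $Q_h$. They are injective, since their matrices are invertible. The points $p(C)$ are rational, and can be computed from $C$.

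If the run from $C$ is infinite, then~\eqref{eq:step} can be applied indefinitely, and $p(C)\in\Lambda$. If the run ends with a configuration $D$, then $p(C)=f(p(D))$ for some composition $f$ of our maps. Since the images are disjoint, we have $\Lambda\cap fB=f\Lambda$. As $f$ is injective and $p(D)\in Q_h$ is not in $\Lambda$, we conclude that $p(C)\notin\Lambda$. Hence (i) follows from Lemma~\ref{lem:machine}(i).

If the run from $C$ is infinite, then by~\eqref{eq:step} the orbit of $p(C)$ under the expanding map passes through $p(C'),p(C''),\ldots$ at strictly increasing times. By Proposition~\ref{prop:code}(iii), the orbit is finite iff the run is eventually periodic. Hence (ii) follows from Lemma~\ref{lem:machine}(ii).
\end{proof}

\section{A unimodular lifting}\label{sec:lift}

Fix a real number field $k$ of degree $m\ge2$. It has at least two archimedean places, so Dirichlet's unit theorem provides a unit $\theta>1$ whose images under all the other embeddings of $k$ have modulus less than $1$. None of these images equals $\theta$, and therefore $k=\Qbb(\theta)$. The ring $R=\Zbb[\theta]$ contains $\theta^{-1}$. If we let $q$ be a negative power of $\theta$, the matrices of a collapsing family become invertible over $R$. We will regard them as integer matrices of larger size, and make them positive by a change of basis.

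Let $y=(1,\theta,\ldots,\theta^{m-1})^{tr}$. For $\beta\in R$, let $\rho(\beta)$ be the unique integer matrix such that $\rho(\beta)y=\beta y$. Then $\rho$ is a ring homomorphism, and the eigenvalues of $\rho(\theta)$ are the conjugates of $\theta$. Let $\ell$ be the real row vector determined by $\ell\rho(\theta)=\theta\ell$ and $\ell y=1$. Since $\theta$ is a simple and strictly dominant eigenvalue, we have
\begin{equation}\label{eq:limit}
\lim_{M\to\infty}\theta^{-M}\rho(\theta^M\beta)=\beta\,y\ell
\qquad\text{for every $\beta\in R$}.
\end{equation}

Let $r\ge2$ and $d=n+1\ge rm$. Write the elements of $\Rbb^d$ as $(v_0,\ldots,v_{r-1},w)$, with $v_i\in\Rbb^m$ and $w\in\Rbb^{d-rm}$. Define linear maps $\iota:\Rbb^r\to\Rbb^d$ and $\pi:\Rbb^d\to\Rbb^r$ by
$$
\iota(x_0,\ldots,x_{r-1})=(x_0y,\ldots,x_{r-1}y,0),\qquad
\pi(v_0,\ldots,v_{r-1},w)=(\ell v_0,\ldots,\ell v_{r-1}).
$$
Let $\lambda$ be the first component of $\pi$. We identify $\Rbb^m$ with the first summand of $\Rbb^d$, so that $y=\iota(1,0,\ldots,0)$ and $\lambda$ extends $\ell$.

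\begin{lemma}\label{lem:basis}
There exists a basis $g_1,\ldots,g_d$ of $\Zbb^d$ such that every $\lambda(g_i)$ is positive, and $y$ has positive coordinates in this basis.
\end{lemma}

\begin{proof}
The coordinates of $y\in\Rbb^m$ are positive and rationally independent. Hence $y$ is interior to every $\Mcal$-cylinder of dimension $m-1$ that contains it. Since $\ell y=1$, by (F1) the form $\ell$ is positive on one of these cylinders. Its vertices form a basis $w_1,\ldots,w_m$ of $\Zbb^m$ such that $\ell w_j>0$ and $y=\sum c_jw_j$, with all $c_j>0$.

Let $e_1,\ldots,e_d$ be the standard basis of $\Zbb^d$, and choose $J$ with $\theta^J>d-m$. Set
\begin{align*}
g_i&=e_i+w_1&&\text{for $m<i\le d$},\\
g_j&=\rho(\theta^J)w_j&&\text{for $2\le j\le m$},\\
g_1&=\rho(\theta^J)w_1-\sum_{i>m}g_i.
\end{align*}
These $d$ vectors generate a group that contains $\rho(\theta^J)\Zbb^m=\Zbb^m$, and hence all the $e_i$; so they form a basis. The values of $\lambda$ on them are $\ell w_1$, $\theta^J\ell w_j$, and $(\theta^J-d+m)\ell w_1$, respectively, and are all positive. Finally,
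$$
\theta^Jy=\sum_{j=1}^mc_j\,\rho(\theta^J)w_j=\sum_{j=1}^mc_jg_j+c_1\sum_{i>m}g_i,
$$
so the coordinates of $y$ are positive too.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $\Fcal$ be a collapsing family of $r\times r$ matrices, and let $n+1\ge rm$ and $\eta>0$. Let $V\subset B\subset\Rbb^{r-1}$ be compact sets such that every $\xi_F$ lies in $B\setminus V$. Then there exist a value $q\in k\cap(0,1)$, an injective linear map $\kappa:\Rbb^r\to\Rbb^{n+1}$ with coefficients in $k$, and positive matrices $S_F\in\GL_{n+1}\Zbb$, for $F\in\Fcal$, such that:
\begin{itemize}
\item[(i)] $S_F\kappa$ is a positive multiple of $\kappa F$;
\item[(ii)] the set $\kappa B$ and the simplexes $S_F\Delta$ are contained in an open subset $U$ of the interior of $\Delta$, of diameter less than $\eta$;
\item[(iii)] the simplexes $S_F\Delta$ are disjoint from each other and from $\kappa V$;
\item[(iv)] if $x\in k^r$ and $x_0\ne0$, then the coordinates of $\kappa x$ span $k$ over $\Qbb$.
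\end{itemize}
\end{proposition}

\begin{proof}
Let $G$ be the matrix whose columns are the vectors $g_i$ of Lemma~\ref{lem:basis}. The column $G^{-1}y$ and the row $\lambda G$ are positive. Let $U$ be an open neighborhood of the point $G^{-1}y$ in the interior of $\Delta$, of diameter less than $\eta$. We make three choices, in order.

First, let $Z=\diag(1,\theta^{-c},\ldots,\theta^{-c})\in\GL_rR$ and $\kappa=G^{-1}\iota Z$. As $c\to\infty$, the vector $\kappa(1,X)^{tr}$ tends to $G^{-1}y$, uniformly for $X\in B$. Fix an integer $c$ such that $\kappa B\subset U$. The map $\kappa$ is injective, so the points $\kappa\xi_F$ are distinct and lie outside the compact set $\kappa V$. Choose convex open neighborhoods $U_F\subset U$ of these points, disjoint from each other and from $\kappa V$. Let $\Omega_F$ be the set of all positive real $d\times d$ matrices, invertible or not, whose columns represent points of $U_F$. This is an open set of matrices, invariant under positive scalars.

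Second, consider the real matrix
$$
P_F(q)=\kappa FZ^{-1}\pi G,
$$
which depends continuously on $q$. Since $\Fcal$ is collapsing, $P_F(0)=(\kappa\xi_F)(\lambda G)$. All the columns of this matrix are positive multiples of $\kappa\xi_F$, so $P_F(0)\in\Omega_F$. Fix $q=\theta^{-j}$, with $j\ge1$ so large that $P_F(q)\in\Omega_F$ for every $F$. Each $F$ is now an element of $\GL_rR$.

Third, let $\rho$ act entrywise on $r\times r$ matrices over $R$. It maps $\GL_rR$ to $\GL_{rm}\Zbb$. For $M\in\Nbb$, set
$$
S_F=G^{-1}\bigl(\rho(\theta^MZFZ^{-1})\oplus I_{d-rm}\bigr)G\in\GL_d\Zbb.
$$
By~\eqref{eq:limit}, as $M\to\infty$ the matrix $\theta^{-M}S_F$ tends to $G^{-1}\iota ZFZ^{-1}\pi G=P_F(q)$. Fix $M$ so large that $S_F\in\Omega_F$ for every $F$. Then $S_F$ is positive and, by convexity, $S_F\Delta\subset U_F$. This proves (ii) and (iii).

By the definition of $\rho$, we have $(\rho(A)\oplus I_{d-rm})\iota=\iota A$ for every $r\times r$ matrix $A$ over $R$. Therefore $S_F\kappa=\theta^M\kappa F$, which is (i). For (iv), the coordinates of $\iota Zx$ lie in $k$ and include the basis $x_0,x_0\theta,\ldots,x_0\theta^{m-1}$ of $k$. Multiplication by $G^{-1}$ does not change their span.
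\end{proof}

Let $\Delta_k$ be the set of all points of $\Delta$ whose coordinates span $k$ over $\Qbb$. We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $k$ be a real number field of degree $m\ge2$, and let $n\ge3m-1$ and $\eta>0$. There exists a convergent simplex-splitting algorithm $T$ in dimension $n$ such that the following statements hold.
\begin{itemize}
\item[(i)] The set of points of $\Delta_k$ whose expansion is eventually periodic is not recursive.
\item[(ii)] The set of points of $\Delta_k$ whose orbit meets $\partial\Delta$ is not recursive.
\item[(iii)] $T$ agrees with an iterate of the \monk\ map outside a set of diameter less than $\eta$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:code}(i), we can apply Proposition~\ref{prop:lift} with $r=3$, $\Fcal=\Fcal_0$, $B=\bigcup_sQ_s$, and $V=Q_h$. For a configuration $C$, let $P(C)$ be the point of $\Delta$ represented by $\kappa\,p(C)$. It lies in $U$, and hence in the interior of $\Delta$. It belongs to $\Delta_k$ by Proposition~\ref{prop:lift}(iv), since the normalizing factor is in $k$. Distinct configurations give distinct points, by Proposition~\ref{prop:code}(iii) and the injectivity of $\kappa$. As $q$ and the coefficients of $\kappa$ are fixed elements of $k$, the map $C\mapsto P(C)$ is computable.

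The point $z=P(h,0,0)$ lies in $\kappa V$, and hence in none of the simplexes $S_F\Delta$. Its $n+1>m$ coordinates belong to $k$, so they are rationally dependent. Let $T$ be the algorithm that Proposition~\ref{prop:complete} provides for the matrices $S_F$, the point $z$, and the set $U$. It is convergent and satisfies (iii).

Let $C=(s,a,b)$ have flag $\eps$ and successor $C'$. By~\eqref{eq:step} and Proposition~\ref{prop:lift}(i),
$$
P(C)=S_{L_s}^a\,S_{E_{s,\eps}}\,P(C').
$$
The point $P(C')$ is interior and the matrices are positive. We may therefore apply Proposition~\ref{prop:complete}(i) to remove the $a+1$ factors one at a time, and we obtain
\begin{equation}\label{eq:orbit}
T^{a+1}P(C)=P(C'),\qquad T^tP(C)\notin\partial\Delta\quad\text{for $0\le t\le a+1$}.
\end{equation}

The run from $(s_1,a,0)$ is infinite. By~\eqref{eq:orbit} and the injectivity of $P$, it is eventually periodic iff the $T$-orbit of $P(s_1,a,0)$ is finite. Since $T$ is convergent, this happens iff the expansion of $P(s_1,a,0)$ is eventually periodic. Thus (i) follows from Lemma~\ref{lem:machine}(ii).

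If the run from $(s_0,a,0)$ is infinite, then by~\eqref{eq:orbit} the orbit of $P(s_0,a,0)$ never meets $\partial\Delta$. If the run is finite, then the orbit reaches $z$, and $Tz\in\partial\Delta$. Thus (ii) follows from Lemma~\ref{lem:machine}(i).
\end{proof}

\begin{corollary}
For the algorithm of Theorem~\ref{thm:main}, no computable function on $\Delta_k$ bounds the sum of the preperiod and the period at all points whose expansion is eventually periodic.
\end{corollary}

\begin{proof}
The order and the field operations of $k$ are computable, so we can iterate $T$ exactly on $\Delta_k$. Given such a bound, we could decide periodicity by looking for a repetition in an initial segment of the orbit of known length.
\end{proof}

If we ask only for an aperiodic expansion, the dimension can be lowered and the expansion written down.

\begin{corollary}\label{cor:aperiodic}
Let $k$ be a real number field of degree $m\ge2$, and let $n\ge2m-1$. There exist a convergent simplex-splitting algorithm in dimension $n$, two distinct indices $i,j$, and a point of $\Delta_k$ whose orbit never meets $\partial\Delta$ and whose expansion is $j\,ij\,iij\,iiij\ldots$.
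\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:lift} to the family of Remark~\ref{rem:one}, with $r=2$, $B=[0,1]$, and $V=\emptyset$. Then apply Proposition~\ref{prop:complete}, taking for $z$ any rational point of $U$ outside the two simplexes. Let $i$ and $j$ be the indices of $S_L$ and $S_E$. The points $\kappa\,x(a)$ are interior, belong to $\Delta_k$, and satisfy $\kappa\,x(a)=S_L^aS_E\,\kappa\,x(a+1)$ in $\Delta$. As in~\eqref{eq:orbit}, the point $\kappa\,x(0)$ has the stated properties.
\end{proof}

Over a real quadratic field we thus have an explicit aperiodic expansion in every dimension $n\ge3$, and undecidability in every dimension $n\ge5$. We do not know whether periodicity can be undecidable for a convergent simplex-splitting algorithm in dimension $2$, $3$, or $4$.

\begin{thebibliography}{99}

\bibitem{bertheetal23}
V.~Berth\'e, K.~Dajani, C.~Kalle, E.~Krawczyk, H.~Suluyer, and A.~Thevis.
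Rational approximations, multidimensional continued fractions and lattice reduction.
arXiv:2303.07777, 2023.

\bibitem{birkhoff57}
G.~Birkhoff.
Extensions of Jentzsch's theorem.
\emph{Trans. Amer. Math. Soc.}, 85:219--227, 1957.

\bibitem{brentjes81}
A.~J. Brentjes.
\emph{Multi-dimensional continued fraction algorithms}.
Mathematisch Centrum, Amsterdam, 1981.

\bibitem{conway72}
J.~H. Conway.
Unpredictable iterations.
In \emph{Proceedings of the 1972 Number Theory Conference}, pages 49--52. University of Colorado, Boulder, 1972.

\bibitem{coxetal11}
D.~A. Cox, J.~B. Little, and H.~K. Schenck.
\emph{Toric varieties}.
American Mathematical Society, 2011.

\bibitem{dube93}
S.~Dube.
Undecidable problems in fractal geometry.
\emph{Complex Systems}, 7:423--444, 1993.

\bibitem{duboisetal04}
E.~Dubois, A.~Farhane, and R.~Paysant-Le Roux.
\'Etude des interruptions dans l'algorithme de Jacobi-Perron.
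\emph{Bull. Austral. Math. Soc.}, 69:241--254, 2004.

\bibitem{fishmansimmons14}
L.~Fishman and D.~Simmons.
Intrinsic approximation for fractals defined by rational iterated function systems: Mahler's research suggestion.
\emph{Proc. Lond. Math. Soc. (3)}, 109:189--212, 2014.

\bibitem{jolivetkari14}
T.~Jolivet and J.~Kari.
Undecidable properties of self-affine sets and multi-tape automata.
arXiv:1401.0705, 2014.

\bibitem{karpenkov24}
O.~Karpenkov.
On a periodic Jacobi-Perron type algorithm.
\emph{Monatsh. Math.}, 2024.

\bibitem{karpenkov26}
O.~Karpenkov.
On periodicity of the $\sin^2$-algorithm for non-totally-real cubic vectors.
arXiv:2611.36470, 2026.

\bibitem{koiranetal94}
P.~Koiran, M.~Cosnard, and M.~Garzon.
Computability with low-dimensional dynamical systems.
\emph{Theoret. Comput. Sci.}, 132:113--128, 1994.

\bibitem{lagarias93}
J.~C. Lagarias.
The quality of the Diophantine approximations found by the Jacobi-Perron algorithm and related algorithms.
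\emph{Monatsh. Math.}, 115:299--328, 1993.

\bibitem{minsky67}
M.~L. Minsky.
\emph{Computation: finite and infinite machines}.
Prentice-Hall, 1967.

\bibitem{moore90}
C.~Moore.
Unpredictability and undecidability in dynamical systems.
\emph{Phys. Rev. Lett.}, 64:2354--2357, 1990.

\bibitem{panti08}
G.~Panti.
Multidimensional continued fractions and a Minkowski function.
\emph{Monatsh. Math.}, 154:247--264, 2008.

\bibitem{panti09}
G.~Panti.
A general Lagrange theorem.
\emph{Amer. Math. Monthly}, 116:70--74, 2009.

\bibitem{schweiger00}
F.~Schweiger.
\emph{Multidimensional continued fractions}.
Oxford University Press, 2000.

\end{thebibliography}

\end{document}
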